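# One sieve weight for the limit points of normalized prime gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pintz proved that, among any five real numbers, some difference is a limit point of $(p_{n+1}-p_n)/f(n)$, for every slowly varying $f\nearrow\infty$ that is bounded by a multiple of the Erdős–Rankin function. We give a short proof from textbook results. One explicit weight both produces the primes and clears the gap between them. The proof covers the wider range $f(n)=o(\log n\log\log n)$.

## 1. Introduction

Let $p_n$ be the $n$th prime, $\log_j$ the $j$-fold iterated logarithm, and $J_f$ the set of limit points of $(p_{n+1}-p_n)/f(n)$.

**Theorem.** *Let $f:\mathbb N\to(0,\infty)$ satisfy $f(n)\to\infty$ and $f(n)=o(\log n\log_2 n)$. Suppose that $f(n)/f(M)\to1$ as $M\to\infty$, uniformly for $M\le n\le 2M$. Then for all real $\beta_1\le\dots\le\beta_5$,*
$$\{\beta_j-\beta_i:1\le i<j\le5\}\cap J_f\ne\emptyset .$$

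### Previous results

Put $\mathcal R(n)=\log n\log_2n\log_4n/(\log_3n)^2$. Banks, Freiberg and Maynard [BFM] proved the statement for nine numbers and $f=\log$. Pintz [P1, Theorem 1], building on [P2], proved it for five numbers and monotone $f\ll\mathcal R$. Since $\mathcal R(n)=o(\log n\log_2n)$, the Theorem contains his result in full.

Baker and Freiberg [BF] extended Pintz's result to suitably regular $f=o(\mathcal R\log_3)$. Merikoski [Me] used Chen's sieve to reduce five numbers to four for $f=\log$, and remarked that this extends to the normalizations of [BF]. We do not recover his improvement.

The known proofs have three substantial ingredients.

1. A covering of an interval by residue classes that spares a prescribed tuple. For $f=\mathcal R$ it must beat the Erdős–Rankin bound, and it is obtained by reworking [M2], [FGKT] or [FGKMT]. The recent tilted sieve (see [F]) beats that bound more simply, but concerns only this ingredient.
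2. A Bombieri–Vinogradov theorem for multiples of a smooth modulus of size $N^\varepsilon$ [BFM, Theorem 4.2]. It is proved from zero-density estimates and Chang's character sum bounds.
3. The Maynard–Tao sieve asymptotics, uniformly in that modulus, with a suitable multidimensional test function.

### What is new

Our proof does without the first two ingredients. It replaces the third by one near-orthogonality lemma and Chebyshev's inequality. No result on small or large prime gaps is quoted. The range of $f$ also exceeds that of [BF] by a factor $\log_3 n/\log_4n$.

The idea is as follows. There is a short divisor sum $h(x)$ that equals $1$ at large primes, but has mean zero and small mean square. We weight $n$ by the square of a truncation of
$$\prod_s\bigl(1+c_s\,h(n+s)\bigr).$$
This multiplies the chance that $n+s$ is prime by about $(1+c_s)^2$. We take $c_s$ large where we want primes, and $c_s=-1$ elsewhere.

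The weight with every $c_s=-1$, including the functions $\xi_d$ and the coefficients $1/(B\log d)$ below, comes from OpenAI's work on long gaps [O1]; see also [R, §3]. Such profiles, and the control of a truncation by moments, go back to Maynard [M1, §7] and Tao. In [O2] a different weight suppresses primes in an interval of length $\asymp\log N$, while keeping their usual density in the adjacent interval. The second-moment argument over five blocks is a form of the one in [BFM] and [P1]. The new step is to use both signs of $c_s$, so that one computation does the work of both the covering and the Maynard–Tao sieve.

## 2. Classical tools

We use the prime number theorem, Mertens' estimates, and two standard facts from Selberg's sieve [MV, §3.2]:
$$\#\{s\in[y,2y]:\ s\text{ has no prime factor}\le w\}\ll\frac y{\log w}\qquad(2\le w\le y),\tag{1}$$
$$\sum_{e\le x,\ (e,q)=1}\frac{\mu^2(e)}{\varphi(e)}\ge\frac{\varphi(q)}q\log x\qquad(x\ge1,\ q\ge1).\tag{2}$$

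We also use the ordinary Bombieri–Vinogradov theorem, at scales with no exceptional zero. Put
$$\Delta(q)=1+\max_{x\le3N}\ \max_{(a,q)=1}\Bigl|\pi(x;q,a)-\frac{\pi(x)}{\varphi(q)}\Bigr|.$$

**Lemma 1.** *There are a constant $c>0$ and an unbounded set of real $N$ on which*
$$\sum_{q\le N^{0.49}}\Delta(q)\ll N\exp(-c\sqrt{\log N}).$$

*Proof.* We choose the scales as in Maier [Ma]. By the Landau–Page theorem [D, Ch. 14], there is $c_0>0$ such that, for every $T\ge3$, the $L$-functions of the real primitive characters of conductor at most $T$ have between them at most one real zero exceeding $1-2c_0/\log T$.

Call $T$ *clean* if they have no real zero exceeding $1-c_0/\log T$. If $T_0$ is not clean because of a zero $\beta$, define $T>T_0$ by $\beta=1-c_0/\log T$. Then $\beta$ is the one zero allowed at $T$, so $T$ is clean. Hence there are arbitrarily large clean $T$.

For clean $T$ put $N=\exp(\log^2T)$. By [D, Ch. 20], there is a constant $0<c_1<1$ with $\max_{x\le3N}|\psi(x,\chi)|\ll NT^{-2c_1}$ for all primitive $\chi$ of conductor in $(1,T]$. So the moduli $q\le T^{c_1}$ contribute $O(NT^{-c_1})$ to
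$$\sum_{1<q\le N^{0.49}}\frac1{\varphi(q)}\sum_{\chi\bmod q\text{ primitive}}\ \max_{x\le3N}|\psi(x,\chi)|.$$
The other moduli contribute $O\bigl((NT^{-c_1}+N^{0.99})\log^5N\bigr)$, by the large sieve estimate of [D, Ch. 28]. Passing from characters to progressions as in that chapter, and applying partial summation, gives the lemma. ∎

From now on $N\to\infty$ through this set.

## 3. Reduction to three estimates

Fix disjoint intervals $I_1,\dots,I_5\subset[1,2]$ of positive length. Put $L=\log N$, and let $y=y(N)\to\infty$ with $y=o(L\log L)$. Set
$$m=\lfloor y^{1/10}\rfloor,\qquad w=L^{1/3},\qquad W=\prod_{p\le w}p\le \exp(2w),\qquad \rho=\frac{W}{\varphi(W)L}\asymp\frac{\log L}L .$$

By the prime number theorem we can choose a set $H_j$ of $m$ primes in $yI_j$. Let $H=H_1\cup\dots\cup H_5$.

Choose $b\bmod W$ as follows. For primes $p\le w$ with $p<y$, take $b\equiv0\pmod p$. For $y\le p\le w$, let $b$ avoid the at most $5m<p$ classes $-s\bmod p$ with $s\in H$. Put
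$$\mathcal A=\{N<n\le2N:\ n\equiv b\bmod W\},\qquad S=\{s\in[y,2y]\cap\mathbb Z:\ (b+s,W)=1\},\qquad K=|S|.$$
Then $H\subset S$, and for $n\in\mathcal A$ every prime in $n+[y,2y]$ lies in $n+S$. Moreover,
$$K\le L\qquad\text{and}\qquad K\rho=o(\log m).\tag{3}$$
This is trivial if $y\le w$. If $y>w$, then $W\mid b$, so (1) gives $K=o(L)$, while $\log m\asymp\log L$.

**Proposition.** *There is a probability measure on $\mathcal A$ such that, uniformly in $s$ and $t$,*

- (i) $\mathbb P(n+s\text{ is prime})\ll\rho\,m^{-1/2}$ *for $s\in S\setminus H$;*
- (ii) $\mathbb P(n+s\text{ is prime})=(4+o(1))/m$ *for $s\in H$;*
- (iii) $\mathbb P(n+s\text{ and }n+t\text{ are prime})\le(72+o(1))/m^2$ *for distinct $s,t\in H$.*

*Proof of the Theorem from the Proposition.* Let $X_j$ count the primes in $n+H_j$. By (ii) and (iii), $\mathbb EX_j=4+o(1)$ and $\mathbb EX_j^2\le76+o(1)$. Cauchy–Schwarz gives
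$$\sum_{j=1}^5\mathbb P(X_j>0)\ge5\cdot\frac{16}{76}-o(1)=\frac{20}{19}-o(1).$$
The left side is at most $1+4\,\mathbb P(\text{at least two }X_j\text{ are positive})$. So this last probability is at least $1/76-o(1)$.

By (i) and (3), the probability that $n+(S\setminus H)$ contains a prime is $O(K\rho m^{-1/2})=o(1)$. Hence for some $n\in\mathcal A$, all primes in $n+[y,2y]$ lie in $n+H$, and they meet at least two of the sets $n+H_j$. In particular, two consecutive primes $p_r,p_{r+1}$ lie in different intervals $n+yI_i$ and $n+yI_j$.

We may assume $\beta_1=0$. Fix $0<\eta<1/5$, put $C=\beta_5+1$, and take
$$I_j=1+C^{-1}\bigl(\beta_j+(j-1)\eta,\ \beta_j+j\eta\bigr),\qquad y=Cf(\pi(N)).$$
These intervals are disjoint and in increasing order, so $i<j$. Since $\pi(N)<r\le\pi(3N)\le4\pi(N)$, we have $f(r)\sim y/C$. Therefore
$$\Bigl|\frac{p_{r+1}-p_r}{f(r)}-(\beta_j-\beta_i)\Bigr|\le5\eta+o(1).$$
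Let $N\to\infty$ and then $\eta\to0$. As there are only ten pairs $(i,j)$, the Theorem follows. ∎

## 4. A mean square formula

Put $z=L^{10}$. Call a positive integer *rough* if it has no prime factor $\le z$. For squarefree $d$ define
$$\xi_d(x)=\prod_{p\mid d}\frac{1-p\,\mathbf 1_{p\mid x}}{p-1}=\frac1{\varphi(d)}\sum_{e\mid(d,x)}\mu(e)e .$$
Thus
$$\xi_d(x)=1/\varphi(d)\quad\text{if $x$ is a prime exceeding $d$.}\tag{4}$$

For a vector $\mathbf d=(d_u)_{u\in S}$ of positive integers write $|\mathbf d|=\prod_ud_u$. Let $\mathcal V$ be the set of vectors that have at most $m$ entries exceeding $1$, and for which $|\mathbf d|$ is squarefree, coprime to $W$ and at most $N^{0.24}$. For $\mathbf d\in\mathcal V$ put
$$\Xi_{\mathbf d}(n)=\prod_{u\in S}\xi_{d_u}(n+u),\qquad\sigma(\mathbf d)=\sum_{p\,\mid\,|\mathbf d|,\ p\le z}\frac1p .$$
Note that $\sigma(\mathbf d)\le\sum_{w<p\le z}1/p\ll1$. For $g:\mathcal V\to\mathbb R$ put
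$$F_g=\sum_{\mathbf d}g(\mathbf d)\,\Xi_{\mathbf d},\qquad\|g\|^2=\sum_{\mathbf d}\frac{g(\mathbf d)^2}{\varphi(|\mathbf d|)},\qquad\|g\|_\sigma^2=\sum_{\mathbf d}\frac{\sigma(\mathbf d)g(\mathbf d)^2}{\varphi(|\mathbf d|)}.$$

**Lemma 2.** *The following hold uniformly for $|g|\le L^{2m}$.*

*(a) If $g$ is supported on vectors with rough entries, then*
$$\frac WN\sum_{n\in\mathcal A}F_g(n)^2=(1+o(1))\|g\|^2+O(L^{-10}).$$

*(b) Let $s,t\in S$ be distinct. Suppose that on the support of $g$ we have $d_s=1$ and $(d_t,s-t)=1$, and that all entries other than $d_t$ are rough. Then*
$$\frac W{\rho N}\sum_{\substack{n\in\mathcal A\\ n+s\text{ prime}}}F_g(n)^2=(1+o(1))\|g\|^2+O\bigl(\|g\|_\sigma^2+L^{-10}\bigr).$$

*Proof.* Let $\nu$ be a random integer whose residues modulo the primes $w<p\le N$ are independent. In case (a), each residue is uniform. In case (b), it is uniform on the classes other than $-s$.

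*Step 1: the left side equals $(1+o(1))\,\mathbb EF_g(\nu)^2+O(L^{-10})$.*

Expanding each $\xi_d$ gives
$$F_g(n)=\sum_{\mathbf e\in\mathcal V}\lambda_{\mathbf e}\prod_u\mathbf 1_{e_u\mid n+u},\qquad|\lambda_{\mathbf e}|\le L^{2m}\frac{|\mathbf e|}{\varphi(|\mathbf e|)}\sum_{\mathbf r\in\mathcal V}\frac1{\varphi(|\mathbf r|)}\le L^{O(m)}.$$
Here we used that the entries of $\mathbf r$ exceeding $1$ lie in one of at most $K^m$ sets of $m$ positions, and that $\sum_{r\le N}1/\varphi(r)\ll L$. For the same reason, a given squarefree $q$ is divisible by $|\mathbf e|$ for at most $K^m(m+1)^{\omega(q)}$ vectors $\mathbf e\in\mathcal V$.

Hence $F_g^2$ is a linear combination of indicators of classes $a\bmod q$, with $q\le N^{0.48}$ squarefree and coprime to $W$. The coefficients belonging to a given $q$ have absolute sum at most $L^{O(m)}k^{\omega(q)}$, where $k=(m+1)^2$.

The class $a\bmod q$ contains $N/(Wq)+O(1)$ elements of $\mathcal A$. The number of these with $n+s$ prime is
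$$\frac{\pi(2N+s)-\pi(N+s)}{\varphi(W)}\cdot\frac{\mathbf 1_{(a+s,q)=1}}{\varphi(q)}+O(\Delta(Wq)).$$
The first factor is $(1+o(1))\rho N/W$ and does not depend on $a$ or $q$. So in both cases the main terms, once normalized, sum to $(1+o(1))\,\mathbb EF_g(\nu)^2$.

For the errors, use Cauchy–Schwarz, the trivial bound $\Delta(Wq)\ll N/\varphi(q)$, and Lemma 1:
$$\sum_qk^{\omega(q)}\Delta(Wq)\ll\Bigl(N\prod_{p\le N}\Bigl(1+\frac{k^2}{p-1}\Bigr)\Bigr)^{1/2}\Bigl(\sum_q\Delta(Wq)\Bigr)^{1/2}\ll L^{O(m^4)}N\exp(-\tfrac c2\sqrt L).$$
This suffices, because $m^4\log L$ and $\log(W/\rho)$ are both $o(\sqrt L)$.

*Step 2: $\mathbb EF_g(\nu)^2=(1+o(1))\|g\|^2+O(\|g\|_\sigma^2)$.*

For $w<p\le N$, let $S_p$ be the set of $u$ such that $p\mid d_u$ for some $\mathbf d$ in the support of $g$. Then $|S_p|\le1$ for $p\le z$, and $|S_p|\le L$ always. The elements of $S_p$, together with $s$ in case (b), are distinct modulo $p$. This holds by hypothesis for $p\le z$, and because $y<z$ for $p>z$.

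So for $u\in S_p$ the events $p\mid\nu+u$ are disjoint, each of probability $1/p$ or $1/(p-1)$. The variable $Y_u=\xi_p(\nu+u)$ equals $-1$ on its event and $1/(p-1)$ off it. Therefore
$$\mathbb EY_u\ll p^{-2},\qquad\mathbb EY_u^2=\frac1{p-1}+O(p^{-2}),\qquad\mathbb EY_uY_{u'}\ll p^{-2}\quad(u\ne u').$$
Write the Gram matrix of the variables $1$ and $\sqrt{p-1}\,Y_u$ $(u\in S_p)$ as $I+E_p$. The absolute row sums of $E_p$ are $O(|S_p|p^{-3/2})$ for the row of the variable $1$, and $O(|S_p|/p)$ for the other rows.

Let $\mathbf d$ run over the support of $g$. Since $|\mathbf d|$ is squarefree, $\sqrt{\varphi(|\mathbf d|)}\,\Xi_{\mathbf d}(\nu)$ is a product of one of these variables for each $p$. By independence, the Gram matrix $I+E$ of these products is a principal submatrix of $\bigotimes_p(I+E_p)$. So row $\mathbf d$ of $E$ has absolute sum at most $\prod_p(1+\varepsilon_p)-1$, where $\varepsilon_p$ is the absolute sum of the corresponding row of $E_p$.

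As $|\mathbf d|$ has at most $L$ prime factors,
$$\sum_p\varepsilon_p\ll\sum_{p>w}p^{-3/2}+L\sum_{p>z}p^{-3/2}+\frac{L^2}z+\sigma(\mathbf d)=o(1)+\sigma(\mathbf d).$$
Since $\sigma(\mathbf d)\ll1$, row $\mathbf d$ of $E$ has absolute sum $o(1)+O(\sigma(\mathbf d))$. Put $x_{\mathbf d}=g(\mathbf d)/\sqrt{\varphi(|\mathbf d|)}$. By the symmetry of $E$,
$$\bigl|\mathbb EF_g(\nu)^2-\|g\|^2\bigr|=\Bigl|\sum_{\mathbf d,\mathbf d'}E_{\mathbf d\mathbf d'}x_{\mathbf d}x_{\mathbf d'}\Bigr|\le\sum_{\mathbf d}x_{\mathbf d}^2\sum_{\mathbf d'}|E_{\mathbf d\mathbf d'}|,$$
which completes the proof. ∎

## 5. Proof of the Proposition

### The weight

Let $\mathcal D$ be the set of rough squarefree $d$ with $L/m<\log d\le L/\sqrt m$. Put
$$B=\sum_{d\in\mathcal D}\frac1{\varphi(d)\log d},\qquad\alpha(d)=\frac1{B\log d}.$$
These definitions give
$$\sum_{d\in\mathcal D}\frac{\alpha(d)}{\varphi(d)}=1,\qquad\sum_{d\in\mathcal D}\frac{\alpha(d)^2\log d}{\varphi(d)}=\frac1B.\tag{5}$$
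(The function $h$ of the introduction is $\sum_{d\in\mathcal D}\alpha(d)\xi_d$.)

To bound $B$ from below, let $V=\prod_{p\le z}(1-1/p)\asymp1/\log L$. Let $M(v)$ be the sum of $1/\varphi(d)$ over rough squarefree $d$ with $\log d\le v$. Then $M(v)\ge Vv$ by (2). For $v\ge\log z$, Mertens' estimate gives $M(v)\le\prod_{z<p\le \exp v}(1-1/p)^{-1}\ll Vv$. By partial summation,
$$B\ge\int_{L/m}^{L/\sqrt m}\frac{M(v)}{v^2}\,dv-O(V)\ge V\bigl(\tfrac12\log m-O(1)\bigr)\gg\frac{\log m}{\rho L}.\tag{6}$$
In particular $0<\alpha(d)\le m/(BL)\le1$ on $\mathcal D$ for large $N$. Also, for every positive integer $q\le N$,
$$\sum_{d\in\mathcal D,\ (d,q)>1}\frac1{\varphi(d)}\ll\sum_{p\mid q,\ p>z}\frac Lp\ll L^{-8}.\tag{7}$$

Define $\gamma>0$ by $\rho\gamma^2=4/m$. Then $1<\gamma\le\sqrt L$ for large $N$. Put
$$c_s=\begin{cases}\gamma-1,&s\in H,\\-1,&s\in S\setminus H,\end{cases}\qquad\quad a_s(1)=1,\qquad a_s(d)=c_s\alpha(d)\quad(d\in\mathcal D).$$

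Let $R=N^{1/100}$. Let $\mathcal U$ be the set of vectors with entries in $\mathcal D\cup\{1\}$ for which $|\mathbf d|$ is squarefree and at most $R$. Such a vector has at most $m/100$ entries exceeding $1$, so $\mathcal U\subset\mathcal V$. Define
$$a(\mathbf d)=\prod_{s\in S}a_s(d_s)\quad\text{for }\mathbf d\in\mathcal U,\qquad a(\mathbf d)=0\quad\text{otherwise}.$$
Then $|a|\le L^m$. **We give $n\in\mathcal A$ probability proportional to $F_a(n)^2$.**

### The total mass

Let $\mathbf D=(D_s)_{s\in S}$ have independent entries in $\mathcal D\cup\{1\}$, with
$$\mathbb P(D_s=d)=\frac{a_s(d)^2}{A_s\varphi(d)},$$
where $A_s\ge1$ is the normalizing constant. With $A=\prod_sA_s\ge1$, we have
$$a(\mathbf d)^2/\varphi(|\mathbf d|)=A\,\mathbb P(\mathbf D=\mathbf d)\qquad(\mathbf d\in\mathcal U).\tag{8}$$
Call $\mathbf d$ *good* if $\mathbf d\in\mathcal U$ and $|\mathbf d|\le\sqrt R$. We claim that
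$$\mathbb P(\mathbf D\text{ is not good})\ll m^{-1/2},\qquad\mathbb P(D_s\ne1)=o(1)\quad(s\in H).\tag{9}$$

By (5), $\mathbb E\log D_s\le c_s^2/B$. For $s\in H$, Markov's inequality and (6) give
$$\mathbb P(D_s\ne1)\le \frac{m\gamma^2}{BL}\ll\frac1{\log m}.$$
Next, by (3) and (6),
$$\mathbb E\log|\mathbf D|\le\frac{K+5m\gamma^2}B=\frac{K\rho+20}{\rho B}\ll\frac{K\rho+20}{\log m}\,L=o(L).$$
Since $0\le\log D_s\le L/\sqrt m$, the variance of $\log|\mathbf D|$ is at most $L/\sqrt m$ times its mean. Chebyshev's inequality gives $\mathbb P(|\mathbf D|>\sqrt R)\ll m^{-1/2}$.

Finally, for $s\ne t$, conditioning on $D_t$ and using (7) shows that $(D_s,D_t)>1$ with probability $O(c_s^2L^{-8})=O(L^{-7})$. There are at most $L^2$ such pairs. This proves (9).

By (8) and (9), $\|a\|^2\sim A$. So Lemma 2(a) gives
$$\sum_{n\in\mathcal A}F_a(n)^2\sim AN/W.\tag{10}$$

### One prime: proof of (i) and (ii)

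Suppose that $n+s$ is prime. Summing over the $s$th entry and using (4), we get $F_a(n)=F_g(n)$, where
$$g(\mathbf d)=\mathbf 1_{d_s=1}\,a(\mathbf d)\bigl(1+c_s\theta(\mathbf d)\bigr),\qquad\theta(\mathbf d)=\sum_{\substack{e\in\mathcal D,\ e\le R/|\mathbf d|\\(e,|\mathbf d|)=1}}\frac{\alpha(e)}{\varphi(e)}.$$
By (5), $0\le\theta\le1$. For large $N$ every element of $\mathcal D$ is at most $\sqrt R$. So (5) and (7) give $\theta(\mathbf d)=1-O(L^{-8})$ for good $\mathbf d$.

All entries on the support of $g$ are rough. Hence Lemma 2(b) applies with any $t\ne s$, and $\|g\|_\sigma=0$. Together with (8) and (10), it gives
$$\mathbb P(n+s\text{ is prime})=(1+o(1))\,\rho\;\mathbb E\Bigl[\mathbf 1_{\mathbf D\in\mathcal U,\ D_s=1}\bigl(1+c_s\theta(\mathbf D)\bigr)^2\Bigr]+O(\rho L^{-10}).$$

If $s\notin H$, the square is always at most $1$, and is $O(L^{-16})$ when $\mathbf D$ is good. So (9) gives (i).

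If $s\in H$, the square is always at most $\gamma^2$, and is $(1+o(1))\gamma^2$ when $\mathbf D$ is good. By (9), the probability is $(1+o(1))\rho\gamma^2=(4+o(1))/m$. This is (ii).

### Two primes: proof of (iii)

Let $s,t\in H$ be distinct, and suppose that $n+s$ and $n+t$ are prime. Summing over both entries and using (4), we get
$$F_a(n)=\sum_{\mathbf d\in\mathcal U,\ d_s=d_t=1}a(\mathbf d)\,\Gamma(\mathbf d)\,\Xi_{\mathbf d}(n),\qquad0\le\Gamma(\mathbf d)\le\gamma^2.\tag{11}$$
Here $\Gamma(\mathbf d)$ does not depend on $n$. It is a subsum of
$$\sum_{e,e'\in\mathcal D\cup\{1\}}\frac{a_s(e)a_t(e')}{\varphi(e)\varphi(e')}=\gamma^2,$$
whose terms are nonnegative.

We now insert Selberg's weight in position $t$. For each $\mathbf d$ in (11), let $\mathcal E_{\mathbf d}$ be the set of squarefree $e\le N^{2/9}$ coprime to $q=W\cdot|\mathbf d|\cdot|s-t|$, and put
$$T_{\mathbf d}=\sum_{e\in\mathcal E_{\mathbf d}}\frac1{\varphi(e)}.$$
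Apart from the primes dividing $W$, the number $q$ has at most $L$ prime factors exceeding $z$, and $O(\log L)$ others, all exceeding $w$. So $\varphi(q)/q\sim\varphi(W)/W$, and (2) gives
$$1/T_{\mathbf d}\le(9/2+o(1))\rho .$$

Multiply the term $\mathbf d$ of (11) by $T_{\mathbf d}^{-1}\sum_{e\in\mathcal E_{\mathbf d}}\xi_e(n+t)$, which equals $1$ by (4). This gives $F_a(n)=F_g(n)$ for a new function $g$. It takes the value $a(\mathbf d)\Gamma(\mathbf d)/T_{\mathbf d}$ at each vector obtained from $\mathbf d$ by putting some $e\in\mathcal E_{\mathbf d}$ in position $t$, and vanishes elsewhere.

Since $1/100+2/9<0.24$, these vectors lie in $\mathcal V$, and $g$ satisfies the hypotheses of Lemma 2(b). Moreover,
$$\|g\|^2=\sum_{\mathbf d}\frac{a(\mathbf d)^2\,\Gamma(\mathbf d)^2}{\varphi(|\mathbf d|)\,T_{\mathbf d}}\le(9/2+o(1))\rho\gamma^4A .$$
As $\mathcal E_{\mathbf d}$ is closed under taking divisors,
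$$\sum_{e\in\mathcal E_{\mathbf d}}\frac1{\varphi(e)}\sum_{p\mid e}\frac1p\le T_{\mathbf d}\sum_{p>w}\frac1{p(p-1)}=o(T_{\mathbf d}),$$
so $\|g\|_\sigma^2=o(\|g\|^2)$.

Having replaced $F_a^2$ by $F_g^2\ge0$, we may drop the condition that $n+t$ is prime. Lemma 2(b) and (10) then give
$$\mathbb P(n+s\text{ and }n+t\text{ are prime})\le(9/2+o(1))\rho^2\gamma^4+O(L^{-10})=\frac{72+o(1)}{m^2}.$$
This proves (iii), and with it the Proposition and the Theorem. ∎

**Remark.** Pintz's corollary, that $J_f\cap[0,T]$ has measure at least $(1/4-o(1))T$, follows as in [BFM]. Choose $0=x_1<\dots<x_\ell$ with no difference $x_j-x_i$ $(i<j)$ in $J_f$, and with $\ell$ maximal. The Theorem gives $\ell\le4$. By maximality, the $\ell$ translates $x_i+(J_f\cap[0,T])$ cover $(x_\ell,T]$.
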